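\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal sampling rates for hyperbolic model sets]{Sampling the auto-correlation of hyperbolic model sets:\\ The optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

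\begin{abstract}
Bj\"orklund, Hartnick and Pogorzelski proved that the auto-correlation of a regular model set in the hyperbolic plane is the limit of its samples over large discs. We determine the speed of this convergence. For congruence lattices in $\SL_2(\R)\times\SL_2(\R)$ the error over a disc of area $V$ is $O(V^{-1/3+\eps})$, for every centre and almost every member of any Lipschitz family of windows, and the exponent $1/3$ cannot be improved. The Ramanujan--Selberg conjecture is not assumed. More generally, for an arithmetic scheme with spectral gap $\tau$ and non-compact internal group of dimension $d$, the optimal exponent is $\min\{1/d,\tau\}$. For each individual window with Lipschitz boundary we obtain a smaller explicit exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theme of this article}
A model set is obtained by cutting a slab out of a lattice in a product $G\times H$ and projecting it to $G$. In the series \cite{BHP1,BHP2,BHP3}, Bj\"orklund, Hartnick and Pogorzelski built a diffraction theory for such sets in non-abelian groups and their homogeneous spaces. It rests on an auto-correlation measure, which is defined dynamically and is tied to finite pieces of the point set by the \emph{sampling formula} \cite[Theorem 1.7]{BHP2}. That formula is a limit statement without an error term. We find the optimal error exponent in the main example of \cite{BHP2}, the hyperbolic plane. The results are first stated for $H=\SL_2(\R)$; other internal groups are discussed in Subsection \ref{SecGeneral}.

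\subsection{Hyperbolic model sets and the sampling formula}
Let $G=\SL_2(\R)$ and $K=\mathrm{SO}_2(\R)$. Write $\ell(x)$ for the hyperbolic distance between $i$ and $x.i$, and put $F_t=\{x\in G\mid \ell(x)\le t\}$. We scale the Haar measure $m_G$ so that
\[
V_t:=m_G(F_t)=2\pi(\cosh t-1).
\]
Let $(G,H,\Gamma)$ be a cut-and-project scheme: $\Gamma<G\times H$ is a lattice which projects injectively to $G$ and densely to $H$. We scale $m_H$ so that $\Gamma$ has covolume one. A \emph{window} is a bounded Borel set $W\subset H$, and it defines
\[
\Lambda_W=\{\gamma_1\mid(\gamma_1,\gamma_2)\in\Gamma,\ \gamma_2\in W\}.
\]
The image of $\Lambda_W$ in $K\backslash G$, counted with multiplicities, is a weighted point set in the hyperbolic plane. Fix a \emph{centre} $g\in G$; then $F_tg$ is the preimage of the disc of radius $t$ about $Kg$. For $f$ in the space $C_c(G,K)$ of bi-$K$-invariant test functions set
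\[
\eta_{W,t}(f)=\frac1{V_t}\sum_{x\in\Lambda_W\cap F_tg}\ \sum_{y\in\Lambda_W}f(xy^{-1}),
\qquad
\eta_W(f)=\sum_{\gamma\in\Gamma}f(\gamma_1)\,m_H(W\cap\gamma_2W).
\]
A window is \emph{regular} if it is Jordan measurable with dense interior and trivial stabilizer, and its boundary misses the projection of $\Gamma$. For such windows $\eta_W$ is the auto-correlation measure \cite[Theorem 1.6]{BHP2}, and the sampling formula states that $\eta_{W,t}(f)\to\eta_W(f)$ for $g=e$.

\begin{definition}
The window $W$ \emph{samples with exponent $\kappa$} (at the centre $g$) if for all $f\in C_c(G,K)$ and $\eps>0$,
\[
\eta_{W,t}(f)=\eta_W(f)+O_{W,f,g,\eps}\big(V_t^{-\kappa+\eps}\big)\qquad(t\ge1).
\]
\end{definition}

\subsection{The optimal exponent}
A \emph{Lipschitz family} of windows consists of the sets $W_u=\{w\ge u\}$, $u>0$, where $w:H\to[0,\infty)$ is a compactly supported Lipschitz function. Concentric balls are an example, and so are the closed neighbourhoods of an arbitrary compact set. Congruence lattices are recalled in Definition \ref{DefArith}; the explicit lattice of \cite[Section 1.3]{BHP2} is one of them.

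\begin{theorem}[Sampling formula with optimal exponent]\label{ThmA}
Let $H=\SL_2(\R)$, let $\Gamma$ be a congruence lattice, uniform or not, and let $g\in G$.
\begin{enumerate}[(i)]
\item In every Lipschitz family, $W_u$ samples with exponent $1/3$ for almost every $u$.
\item Let $\omega(t)>0$ tend to $0$ as $t\to\infty$. There is a Lipschitz family such that, for almost every $u\in(1,2)$, the window $W_u$ is regular with $C^1$ boundary and
\[
\limsup_{t\to\infty}\frac{|\eta_{W_u,t}(f)-\eta_{W_u}(f)|}{\omega(t)\,V_t^{-1/3}}=\infty
\]
for every $f\ge0$ in $C_c(G,K)$ supported in $F_1$ with $f(e)>0$.
\end{enumerate}
\end{theorem}

\subsection{Individual windows}
Let $\partial_rW$ be the set of points at distance at most $r$ from both $W$ and $H\setminus W$. We say that $W$ has \emph{thin boundary} if $m_H(\partial_rW)\ll r$ for $0<r\le1$. Bounded Lipschitz domains have this property.

\begin{theorem}[Sampling formula for a given window]\label{ThmB}
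Let $H$, $\Gamma$ and $g$ be as in Theorem \ref{ThmA}, and let $W$ be any window.
\begin{enumerate}[(i)]
\item For almost every $h\in H$ the window $Wh$ samples with exponent $1/3$.
\item If $W$ has thin boundary, it samples with exponent $25/107$.
\item If moreover $W=WK$, it samples with exponent $25/96$.
\end{enumerate}
\end{theorem}

Part (i) needs no regularity of $W$. We do not know whether \emph{every} window with thin boundary samples with exponent $1/3$, which would be best possible by Theorem \ref{ThmA}. Under the Ramanujan--Selberg conjecture our exponents in (ii) and (iii) become $1/4$ and $1/3$.

\subsection{The general picture}\label{SecGeneral}
Both theorems are special cases of Theorem \ref{ThmMain}, which covers all lattices coming from quaternion algebras over number fields. If $d=\dim H$ and $\tau$ is the spectral gap, the exponent in Theorem \ref{ThmA}(i) becomes $\min\{1/d,\tau\}$. This is optimal whenever $H$ is non-compact or $\Gamma$ is a congruence lattice, and it equals $1/d$ in the latter case. In particular, the optimal exponent is determined for every cut-and-project scheme with $G=H=\SL_2(\R)$.

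The problem amounts to counting points of $\Gamma$ in $F_tg\times W$. The general method of Gorodnik and Nevo \cite{GN} gives power savings for such counts, with much smaller exponents. The closest earlier result is due to Bruggeman, Grunewald and Miatello \cite[Theorem 1.1]{BGM}. For congruence lattices and $H=\SL_2(\R)$ it gives the exponent $1/4$ for the number of points, when $g=e$ and $W$ is a bi-$K$-invariant ball or annulus. For balls, Theorem \ref{ThmB}(iii) improves this to $25/96$ for every radius, and Theorem \ref{ThmA} to $1/3$ for almost every radius. In the classical hyperbolic circle problem, $1/3$ is Selberg's exponent \cite[Chapter 12]{Iw}. Chatzakos and Dimakis \cite{CD} recently reached $1/2$ there for almost every centre; our centre is fixed and arbitrary.

The proof splits the window into dyadic scales. A ball of radius $r$ in $H$ should contain about $n=V_tr^d$ of the sampled points. For congruence lattices we show that the mean relative error is essentially at most $n^{-1/3}$, all the way down to $n\approx1$. For this the disc is smoothed by an amount that depends on $r$, and the non-tempered spectrum is controlled by a density estimate. The piece of $W_u$ at scale $r$ lives on $\partial_rW_u$, which has average size $r$. It therefore contributes $rn^{-1/3}$, and for $d=3$ this is $V_t^{-1/3}$ at every scale.

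Several ingredients are borrowed. The smoothing of the disc is Selberg's. The density estimate is an archimedean version of the argument of Sarnak and Xue \cite{SX}. Such estimates replace temperedness in the work of Fr\k{a}czyk, Gorodnik and Nevo \cite{FGN} and of Jana and Kamber \cite{JK} on optimal Diophantine exponents; for the tempered case see \cite{GGN,PS}. Maximal estimates in the radius are the main tool of \cite{CD}. The dyadic decomposition and the obstruction $N^{-1/d}$ for $N$ points are classical for empirical measures \cite{Du}, and Burrin and Gr\"obner \cite{BG} obtained an optimal Wasserstein rate for rational points on the sphere from a second moment.

\subsection{Organization of the article}
Section \ref{SecArith} states the general theorem and reduces it to a discrepancy problem. Section \ref{SecCount} contains the arithmetic input, and Section \ref{SecMax} the maximal inequality. Upper and lower bounds are proved in Sections \ref{SecUpper} and \ref{SecLower}. The appendix supplies the required spherical transforms.

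\subsection{Notational conventions}
We give $H$ a right-invariant Riemannian metric and write $B_r$ for the closed $r$-ball about $e$. The letter $L$ denotes a sufficiently large compact subset of $H$. Implied constants may depend on the scheme, $g$, $L$, $\eps$ and the constants in the hypotheses, and the value of $\eps>0$ may change from line to line. An \emph{$r$-bump}, $0<r\le1$, is a Borel function $\Phi$ supported in $B_r$ with $0\le\Phi\ll r^{-d}$.

\section{Arithmetic schemes and their discrepancy}\label{SecArith}

\subsection{Arithmetic cut-and-project schemes}
Let $\Bbbk$ be a number field with a real place $v_0$, and let $\mathcal A$ be a quaternion algebra over $\Bbbk$ which is split at $v_0$. Let $S$ be a non-empty set of archimedean places different from $v_0$, such that $\mathcal A$ is ramified at all archimedean places outside $S\cup\{v_0\}$. We identify $G$ with the norm-one group $\mathcal A^1_{v_0}$ in any way and put $H=\prod_{v\in S}\mathcal A_v^1$. Then $d=\dim H=3m$, where $m$ is the number of embeddings $\Bbbk\to\mathbb C$ inducing a place in $S$. The norm-one group $\cO^1$ of an order $\cO\subset\mathcal A$ is a lattice in $G\times H$.

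\begin{definition}\label{DefArith}
A cut-and-project scheme $(G,H,\Gamma)$ is \emph{arithmetic} if $\Gamma$ is commensurable with such a group $\cO^1$. If $\Gamma$ contains $\cO^1\cap(1+N\cO)$ for some integer $N\ge1$, it is a \emph{congruence lattice}.
\end{definition}

By Margulis' arithmeticity theorem every scheme with $H=\SL_2(\R)$ is arithmetic; see \cite[Section 2]{BGM}. From now on we fix an arithmetic scheme and put $Y=\Gamma\backslash(G\times H)$.

\subsection{Periodization and the spectral gap}
For a bounded, compactly supported Borel function $\phi$ on $G\times H$ let
\[
\cP\phi(\Gamma z)=\sum_{\gamma\in\Gamma}\phi(\gamma z),\qquad \cP_0\phi=\cP\phi-\int\phi .
\]
Unfolding gives $\|\cP\phi\|_2^2=\sum_{\gamma}(\phi*\phi^*)(\gamma)$. If $C\subset G\times H$ is compact, then $\cP\one_C\le|\Gamma\cap CC^{-1}|$. Hence, for $\phi$ supported in $C$ and $\xi\in L^2(Y)$,
\begin{equation}\label{Unfold}
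\|\cP\phi\|_2\ll_C\|\phi\|_2,\qquad \int_C|\xi(\Gamma z)|^2\,dz\ll_C\|\xi\|_2^2 .
\end{equation}

\begin{remark}[Spectral decomposition]
Let $\cH\subset L^2(Y)$ be the space of right-$K$-invariant functions of mean zero. A \emph{kernel} is a bounded, compactly supported, bi-$K$-invariant Borel function $k$ on $G$. It acts on $\cH$ by
\[
R(k)\xi(\Gamma(x,h))=\int_G\xi(\Gamma(xy^{-1},h))\,k(y)\,dy .
\]
Kernels commute under convolution, and $R(k)\cP_0(k'\otimes\Phi)=\cP_0((k'*k)\otimes\Phi)$. We write the spectrum of the Laplacian of $G/K$ on $\cH$ as $\frac14+\rho^2$ with
\[
\rho\in\Sigma:=[0,\infty)\cup i(0,\tfrac12],\qquad \theta:=|\mathrm{Im}\,\rho| .
\]
Functions of $\rho$ act on $\cH$ by the spectral theorem and commute with translations by $H$. In particular $R(k)=\widehat k(\rho)$, where $\widehat k$ is the spherical transform. Let $\theta_\Gamma$ be the supremum of $\theta$ over the spectrum. The \emph{spectral gap} is $\tau:=\frac12-\theta_\Gamma$.
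\end{remark}

One has $\tau>0$ if $H$ has no compact factors; see the introduction of \cite{KS}. For congruence lattices we use the theorem of Blomer and Brumley \cite{BB} that $\theta\le 7/64$ at every place of every unitary cuspidal representation of $\mathrm{GL}_2$ over a number field. By strong approximation and the transfer from $\mathcal A^1$ to $\mathrm{GL}_2$ \cite{JL,LL}, and since the continuous spectrum is tempered, it gives
\begin{equation}\label{Gap}
\tau\ge\tfrac{25}{64}>\tfrac13\qquad\text{for every congruence lattice.}
\end{equation}
The Ramanujan--Selberg conjecture predicts $\tau=\frac12$.

\subsection{The general theorem}
\begin{theorem}[Sampling exponents of arithmetic schemes]\label{ThmMain}
Let $(G,H,\Gamma)$ be arithmetic and let $g\in G$.
\begin{enumerate}[(i)]
\item In every Lipschitz family, $W_u$ samples with exponent $\min\{1/d,\tau\}$ for almost every $u$.
\item Theorem \ref{ThmA}(ii) holds with $1/d$ in place of $1/3$.
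\item Suppose that $H$ is non-compact and $\tau<1/d$. For every $\kappa>\tau$ there is a Lipschitz family in which $W_u$ fails to sample with exponent $\kappa$ for a set of $u$ of positive measure.
\item If $W$ is any window, then $Wh$ samples with exponent $\min\{1/3,\tau\}$ for almost every $h\in H$.
\item Every window with thin boundary samples with exponent $\min\{\tau,\frac{2\tau}{1+2d\tau}\}$.
\item If $H=\SL_2(\R)$, then every window $W=WK$ with thin boundary samples with exponent $2\tau/3$.
\end{enumerate}
\end{theorem}

In view of \eqref{Gap}, Theorems \ref{ThmA} and \ref{ThmB} follow by taking $d=3$.

\subsection{Reduction to the discrepancy}
Consider the measures on $H$ given by
\[
\mu_t=\frac1{V_t}\sum_{\gamma\in\Gamma,\ \gamma_1\in F_tg}\delta_{\gamma_2},\qquad D_t=\mu_t-m_H .
\]
The $\Gamma$-translates of a small identity neighbourhood in $G\times H$ are disjoint, so comparing volumes gives $\mu_t(L)\ll1$ for $t\ge1$.

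\begin{lemma}[Sampling error and discrepancy]\label{LemRed}
For every window $W$ and $f\in C_c(G,K)$,
\begin{equation}\label{Red}
\eta_{W,t}(f)-\eta_W(f)=\sum_{\alpha\in\Gamma}f(\alpha_1)\,D_t(W\cap\alpha_2W),
\end{equation}
and only finitely many $\alpha$, independent of $t$, contribute. There is $s_0>0$ such that, if $WW^{-1}\subset B_{2s_0}$ and $f\ge0$ is supported in $F_1$ with $f(e)>0$, then \eqref{Red} equals $c_fD_t(W)$ with a constant $c_f>0$.
\end{lemma}
\begin{proof}
Write $x=\gamma_1$, $y=\gamma_1'$ and $\alpha=\gamma\gamma'^{-1}$. Then $\gamma_2'\in W$ means $\gamma_2\in\alpha_2W$, which gives \eqref{Red}. A term vanishes unless $\alpha$ lies in the bounded set $\mathrm{supp}(f)\times WW^{-1}$. Finally, choose $s_0$ so small that all elements of $\Gamma\cap(F_1\times B_{2s_0})$ have $\alpha_2=e$.
\end{proof}

\section{A second moment estimate}\label{SecCount}

\subsection{Lattice points with small internal component}
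\begin{lemma}[Counting lemma]\label{LemCount}
For $l\ge0$ and $0<r\le2$,
\[
|\{\gamma\in\cO^1\mid \ell(\gamma_1)\le l,\ \gamma_2\in B_r\}|\ll e^{\eps l}\big(e^{l/2}+e^lr^d\big).
\]
\end{lemma}
\begin{proof}
Let $\mathfrak o$ be the ring of integers of $\Bbbk$ and $\sigma_0$ the embedding at $v_0$. The number of $x\in\mathfrak o$ with $|\sigma(x)|\le A_\sigma$ for all embeddings $\sigma$ is $\ll1+\prod_\sigma A_\sigma$. Indeed, cut the range of $\sigma_0(x)$ into intervals shorter than $\prod_{\sigma\ne\sigma_0}(2A_\sigma)^{-1}$. Two solutions in the same interval have a difference of absolute norm less than one, so they coincide.

Choose a standard basis $1,\mathbf i,\mathbf j,\mathbf{ij}$ of $\mathcal A$ with $\mathbf i^2=p$ and $\mathbf j^2=q$ in $\mathfrak o$, where $q$ is not a square in $\Bbbk$. This is automatic for a division algebra, and for the matrix algebra one can take $p=1$ and any non-square $q$. For a fixed integer $N\geq 1$ and all $\gamma\in\cO^1$ we have $N\gamma=x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf{ij}$ with $x_\nu\in\mathfrak o$ and
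\begin{equation}\label{NormEq}
x_0^2-N^2=px_1^2+qx_2^2-pqx_3^2 .
\end{equation}
Put $X=e^{l/2}$. For the elements to be counted, the numbers $x_0-N,x_1,x_2,x_3$ are $O(X)$ under $\sigma_0$, are $O(r)$ under the $m$ embeddings belonging to $S$, and are $O(1)$ under the others. Since $2N(x_0-N)=x_0^2-N^2-(x_0-N)^2$, equation \eqref{NormEq} shows that $x_0-N$ is even $O(r^2)$ at $S$. Thus the number of pairs $(x_0,x_2)$ is
\[
\ll(1+Xr^{2m})(1+Xr^m)\ll X+X^2r^{d}.
\]

Each pair determines the relative norm $x_1^2-qx_3^2$ of the algebraic integer $\zeta=x_1+x_3\sqrt q$ in $\Bbbk(\sqrt q)$, and all conjugates of $\zeta$ are $O(X)$. If this norm vanishes, then $\zeta=0$. Otherwise the divisor bound leaves $O(X^\eps)$ choices for the ideal $(\zeta)$. Two admissible generators of one ideal differ by a unit whose conjugates lie between $(2X)^{-O(1)}$ and $(2X)^{O(1)}$ in absolute value, and there are $O(X^\eps)$ such units.
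\end{proof}

\subsection{The second moment at the critical scale}
\begin{proposition}[Second moment]\label{PropMoment}
Let $\Phi$ be an $r$-bump, $Q=r^{-d}$ and $s=2+\log Q$. Then $\|\cP(\one_{F_s}\otimes\Phi)\|_2^2\ll Q^{2+\eps}$.
\end{proposition}
\begin{proof}
Let $\Gamma_0=\Gamma\cap\cO^1$. Splitting $\Gamma$ into cosets $\Gamma_0\gamma$ and applying Cauchy--Schwarz bounds the left side by $[\Gamma:\Gamma_0]$ times the same quantity for $\Gamma_0$. By unfolding and positivity it is therefore
\[
\ll\sum_{\gamma\in\cO^1}(\one_{F_s}*\one_{F_s})(\gamma_1)\,(\Phi*\Phi^*)(\gamma_2).
\]
The second factor is $O(Q)$ and vanishes outside $B_{2r}$. The first is the area of the intersection of two discs of radius $s$ whose centres $z_1,z_2$ have distance $l=\ell(\gamma_1)$. It vanishes for $l>2s$. If $z_0$ is the midpoint of the centres, then for every point $z$
\[
\cosh\dist(z,z_1)+\cosh\dist(z,z_2)=2\cosh(l/2)\cosh\dist(z,z_0).
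\]
Hence the area is at most $2\pi\cosh s/\cosh(l/2)\ll Qe^{-l/2}$. By Lemma \ref{LemCount} the sum is
\[
\ll Q^2\sum_{l\in\Z,\ 0\le l\le2s+1}e^{-l/2}e^{\eps l}\big(e^{l/2}+e^l/Q\big)\ll Q^{2+3\eps}.\qedhere
\]
\end{proof}

\section{A maximal inequality at a fixed centre}\label{SecMax}

Throughout this section $Q\ge1$, and $\Phi\ge0$ is a bounded Borel function supported in $L$ with $m_H(\Phi)\ll1$ and $\|\Phi\|_2^2\ll Q$. When $\Phi$ is assumed to be an $r$-bump, we take $Q=r^{-d}$.

\subsection{Localization in the spectrum}
Let $\Pi_j$ be the spectral projection of $\cH$ for $I_j$, where $I_1=[0,1]\cup i(0,\frac12]$ and $I_j=(j-1,j]$ for $j\ge2$. Lemma \ref{LemKernels} provides kernels $k_j$ supported in $F_1$ with $\|k_j\|_2^2\ll j$ and $\widehat k_j\ge\frac12$ on $I_j$. We write $y_s$ for the spherical transform of $\one_{F_s}$, and $\beta_\delta=V_\delta^{-1}\one_{F_\delta}$ for $0<\delta\le\frac12$.

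For a kernel $k$ supported in $F_1$ define
\[
\res_k\xi(h)=\int_G\xi\big(\Gamma(g^{-1}x^{-1},h^{-1})\big)\,k(x)\,dx\qquad(h\in L).
\]
By Cauchy--Schwarz and \eqref{Unfold}, the operator $\res_k:\cH\to L^2(L)$ has norm $\ll\|k\|_2$. Since kernels commute, $\res_kR(k')=\res_{k'}R(k)$ for any two such kernels.

\begin{lemma}[Localization and density]\label{LemLoc}
\leavevmode
\begin{enumerate}[(i)]
\item There are $v_j\in\Pi_j\cH$ with $\|v_j\|^2\ll jQ$ and $\Pi_j\cP_0(\one_{F_s}\otimes\Phi)=y_s(\rho)v_j$ for all $s>0$.
\item For $\xi\in\Pi_j\cH$ we have $\|\res_{\beta_\delta}\xi\|_2\ll j^{1/2}\min\{1,(j\delta)^{-3/2}\}\|\xi\|$.
\item If $\Phi$ is an $r$-bump, then $\|Q^\theta v_1\|^2\ll Q^{1+\eps}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $v_j=\widehat k_j(\rho)^{-1}\Pi_j\cP_0(k_j\otimes\Phi)$. The norm bound follows from \eqref{Unfold}, and the identity from $R(k_j)\cP_0(\one_{F_s}\otimes\Phi)=R(\one_{F_s})\cP_0(k_j\otimes\Phi)$.

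(ii) Writing $\xi=R(k_j)\widehat k_j(\rho)^{-1}\xi$, we obtain
\[
\res_{\beta_\delta}\xi=\res_{k_j}\big(\widehat\beta_\delta(\rho)\,\widehat k_j(\rho)^{-1}\xi\big).
\]
Always $|\widehat\beta_\delta|\le1$. If $j\delta\ge2$, Lemma \ref{LemDisc}(iii) gives $|\widehat\beta_\delta|\ll(j\delta)^{-3/2}$ on $I_j$.

(iii) Let $s=2+\log Q$. By Lemma \ref{LemDisc}(iv) we have $Q^\theta\ll1+Q^{-1/2}|y_s(\rho)|$ on $I_1$. By (i) and Proposition \ref{PropMoment}, $\|y_s(\rho)v_1\|^2\ll Q^{2+\eps}$ and $\|v_1\|^2\ll Q$.
\end{proof}

\subsection{The maximal inequality}
For $T\ge3$ set
\[
\cE^\Phi_T(h)=\sup_{T\le t\le T+1}\big|D_t\big(\Phi(\,\cdot\,h^{-1})\big)\big| .
\]

\begin{proposition}[Maximal inequality]\label{PropMax}
Assume that $n:=e^T/Q\ge1$. If $A\subset L$ is a Borel set and $m_H(A)\le a$ with $a>0$, then
\[
\int_A\cE_T^\Phi\,dm_H\ll e^{\eps T}\big(a^{2/3}n^{-1/3}+a^{1/2}Z\big),
\]
where $Z=Q^{1/2}e^{-\tau T}$. If $\Phi$ is an $r$-bump, one may take $Z=n^{-\tau}$.
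\end{proposition}
\begin{proof}
Let $0<\delta\le\frac12$, put $I=[T-1,T+2]$, and consider
\[
U_s(h):=\res_{\beta_\delta}\cP_0(\one_{F_s}\otimes\Phi)(h)=\sum_{\gamma\in\Gamma}(\one_{F_s}*\beta_\delta)(\gamma_1g^{-1})\Phi(\gamma_2h^{-1})-V_s\,m_H(\Phi).
\]
For $t\in[T,T+1]$ choose $s^\pm\in\delta\Z$ with $\delta\le\pm(s^\pm-t)\le2\delta$. The triangle inequality gives $\one_{F_{s^-}}*\beta_\delta\le\one_{F_t}\le\one_{F_{s^+}}*\beta_\delta$, and $V_{s^\pm}=V_t(1+O(\delta))$. Since $\Phi\ge0$, it follows that
\begin{equation}\label{Sandwich}
\cE_T^\Phi\ll\delta+e^{-T}U^*,\qquad U^*:=\max_{s\in I\cap\delta\Z}|U_s| .
\end{equation}

By Lemma \ref{LemLoc}(i) we have $U_s=\sum_jf_j(s)$ in $L^2(L)$, where $f_j(s)=\res_{\beta_\delta}(y_s(\rho)v_j)$. Each $f_j$ is a $C^2$ function of $s$ with values in $L^2(L)$. With $s_1=T-1$, variation of constants gives
\[
f_j(s)=\cos(j(s-s_1))f_j(s_1)+\frac{\sin(j(s-s_1))}{j}f_j'(s_1)+\int_{s_1}^s\frac{\sin(j(s-x))}{j}(f_j''+j^2f_j)(x)\,dx .
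\]
Thus for each $s\in I$ the function $|f_j(s)|$ is bounded almost everywhere by
\[
M_j:=|f_j(s_1)|+j^{-1}|f_j'(s_1)|+j^{-1}\int_I|f_j''+j^2f_j|(x)\,dx ,
\]
and consequently $U^*\le\sum_jM_j$ almost everywhere. On $I_j$ we have $|j^2-\frac14-\rho^2|\le2j$, so Lemma \ref{LemDisc}(i) gives $|y_s''+j^2y_s|\ll|y_s'|+j|y_s|$ for $s\in I$. By Lemma \ref{LemLoc}(ii) and Minkowski's inequality,
\[
\|M_j\|_2\ll j^{1/2}\min\{1,(j\delta)^{-3/2}\}\ \sup_{s\in I}\big\|\big(|y_s(\rho)|+j^{-1}|y_s'(\rho)|\big)v_j\big\| .
\]
For $j\ge2$ the supremum is $\ll e^{T/2}j^{-3/2}(jQ)^{1/2}$, by Lemma \ref{LemDisc}(iii). Hence
\[
e^{-T}\sum_{j\ge2}\|M_j\|_2\ll n^{-1/2}\sum_{j\ge2}j^{-1/2}\min\{1,(j\delta)^{-3/2}\}\ll(n\delta)^{-1/2}.
\]
For $j=1$, Lemma \ref{LemDisc}(ii) gives $e^{-T}\|M_1\|_2\ll Te^{-T/2}\|e^{T\theta}v_1\|$. In general $\|e^{T\theta}v_1\|\ll e^{T\theta_\Gamma}Q^{1/2}$. If $\Phi$ is an $r$-bump, we use $e^{T\theta}\le n^{\theta_\Gamma}Q^\theta$ and Lemma \ref{LemLoc}(iii) to get $\|e^{T\theta}v_1\|\ll n^{\theta_\Gamma}Q^{1/2+\eps}$. In both cases $e^{-T}\|M_1\|_2\ll e^{\eps T}Z$.

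Now \eqref{Sandwich} and Cauchy--Schwarz yield
\[
\int_A\cE_T^\Phi\,dm_H\ll a\delta+a^{1/2}\big((n\delta)^{-1/2}+e^{\eps T}Z\big).
\]
Take $\delta=\min\{\frac12,(an)^{-1/3}\}$ and note that $n^{-1/2}\le Z$.
\end{proof}

\section{Upper bounds for the sampling error}\label{SecUpper}

\subsection{Decomposition of a window into scales}
Let $M<H$ be a compact subgroup; we shall need $M=\{e\}$ and $M=K$. We may assume that the metric is also left-$M$-invariant, so that $MB_r=B_rM$. Put $r_i=2^{-i}$, and let $\phi_i$ be the uniform probability density on $MB_{r_i}$. Given $J\ge1$, define
\[
\Phi_i=\phi_J*\phi_{J-1}*\dots*\phi_{i+1}\quad(0\le i<J),\qquad\Phi_J=\phi_J .
\]
Then $\Phi_i$ is a probability density which is supported in $MB_{r_i}$ and is $\ll m_H(MB_{r_i})^{-1}$. In particular it is an $r_i$-bump if $M=\{e\}$. We abbreviate $D_T^*(W)=\sup_{T\le t\le T+1}|D_t(W)|$.

\begin{lemma}[Multiscale bound]\label{LemScales}
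For every window with $W=MW$,
\[
D_T^*(W)\ll\int_W\cE_T^{\Phi_0}\,dm_H+\sum_{i=1}^J\int_{\partial_{2r_i}W}\cE_T^{\Phi_i}\,dm_H+m_H(\partial_{2r_J}W).
\]
\end{lemma}
\begin{proof}
Let $\psi_i=\one_W-\phi_i*\one_W$, so that $|\psi_i|\le\one_{\partial_{r_i}W}$. Since $\Phi_{i-1}=\Phi_i*\phi_i$ for $1\le i<J$, we have the telescoping identity
\[
\one_W=\Phi_0*\one_W+\sum_{i=1}^{J-1}\Phi_i*\psi_i+\psi_J .
\]
All terms but the last are estimated by
\[
D_t(\Phi*\psi)=\int_H\psi(h)\,D_t\big(\Phi(\,\cdot\,h^{-1})\big)\,dm_H(h).
\]
For the last one put $A=\partial_{2r_J}W$. Then $|\psi_J|\le\one_{\partial_{r_J}W}\le\Phi_J*\one_A$, and therefore
\[
|D_t(\psi_J)|\le(\mu_t+m_H)(\Phi_J*\one_A)\le2m_H(A)+\int_A\cE_T^{\Phi_J}\,dm_H .\qedhere
\]
\end{proof}

\subsection{Typical windows}
\begin{proposition}[Mean discrepancy of a Lipschitz family]\label{PropMean}
Let $\kappa=\min\{1/d,\tau\}$. For every Lipschitz family and $T\ge d$,
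\[
\int_0^\infty D_T^*(W_u)\,du\ll e^{(-\kappa+\eps)T}.
\]
\end{proposition}
\begin{proof}
Take $M=\{e\}$, and let $J$ be maximal with $r_J\ge e^{-T/d}$. If $h\in\partial_rW_u$ with $r\le1$, then $h\in L$ and $|w(h)-u|\ll r$. So for fixed $h$ the set of $u$ with $h\in\partial_rW_u$ has measure $O(r)$. We integrate Lemma \ref{LemScales} over $u$ and apply Proposition \ref{PropMax} with $A=L$. With $\lambda=\min\{1/3,\tau\}$ this gives
\[
\int_0^\infty D_T^*(W_u)\,du\ll r_J+\sum_{i=0}^Jr_i\int_L\cE_T^{\Phi_i}\,dm_H\ll r_J+e^{\eps T}\sum_{i=0}^Jr_i\,(e^Tr_i^d)^{-\lambda}.
\]
There are $O(T)$ terms, and they are monotone in $i$. The first equals $e^{-\lambda T}$ and the last is $O(e^{-T/d})$. Since $d\ge3$, we have $\min\{\lambda,1/d\}=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(i) and (iv)]
By Proposition \ref{PropMean}, the series $\sum_{T\in\Z,\,T\ge d}e^{(\kappa-2\eps)T}D_T^*(W_u)$ is integrable in $u$, hence finite almost everywhere. Thus for almost every $u$ we have $D_t(W_u)=O(V_t^{-\kappa+\eps})$ for all $\eps>0$. For $\alpha\in\Gamma$, the sets $W_u\cap\alpha_2W_u$ form the Lipschitz family of the function $\min\{w,w(\alpha_2^{-1}\,\cdot\,)\}$. Since $\Gamma$ is countable, (i) follows from \eqref{Red}.

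For (iv), apply Proposition \ref{PropMax} with $\Phi=\one_W$, $Q=1$ and $A=L$. It gives $\int_LD_T^*(Wh)\,dm_H(h)\ll e^{(-\lambda+\eps)T}$ with $\lambda=\min\{1/3,\tau\}$. We conclude in the same way, using $Wh\cap\alpha_2Wh=(W\cap\alpha_2W)h$ and exhausting $H$ by compact sets.
\end{proof}

\subsection{Windows with thin boundary}
\begin{proof}[Proof of Theorem \ref{ThmMain}(v) and (vi)]
We may assume that $\tau>0$ and that $T$ is large. Translations and inversion are bi-Lipschitz on compact sets, so they preserve thin boundaries, as do finite intersections. By \eqref{Red} it suffices to bound $D_T^*(W)$ for $W$ as in the statement.

(v) Let $\kappa$ be the asserted exponent, $M=\{e\}$, and $J$ maximal with $r_J\ge e^{-\kappa T}$. We have $\kappa\le\tau$ and $\kappa(d\tau+\frac12)\le\tau$, and $\tau\le\frac12$ implies $\kappa(d+1)\le1$. Lemma \ref{LemScales} and Proposition \ref{PropMax}, with $a\asymp r_i$, give
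\[
D_T^*(W)\ll r_J+e^{\eps T}\sum_{i=0}^J\Big(r_i^{(2-d)/3}e^{-T/3}+r_i^{1/2-d\tau}e^{-\tau T}\Big).
\]
By the three inequalities for $\kappa$, every summand is $O(e^{-\kappa T})$.

(vi) The substitution $\gamma\mapsto(g,e)\gamma^{-1}(g,e)^{-1}$ identifies $D_t(W)$ with the discrepancy of $W^{-1}$ for a conjugate lattice at the centre $g^{-1}$. The conjugate lattice is arithmetic with the same $\tau$, so we may assume $W=KW$. Take $M=K$, so that $\|\Phi_i\|_2^2\ll r_i^{-2}$, and let $J$ be maximal with $r_J\ge e^{-2\tau T/3}$. The general case of Proposition \ref{PropMax}, with $Q=r_i^{-2}$ and $a\asymp r_i$, gives
\[
D_T^*(W)\ll r_J+e^{\eps T}\sum_{i=0}^J\big(e^{-T/3}+r_i^{-1/2}e^{-\tau T}\big)\ll e^{(-2\tau/3+2\eps)T}.\qedhere
\]
\end{proof}

\section{Lower bounds for the sampling error}\label{SecLower}

\subsection{The obstruction from the dimension}
We move the boundary of a ball into the gaps between the sampled points. This changes the volume of the window but not the count.

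\begin{proof}[Proof of Theorem \ref{ThmMain}(ii)]
Let $U\subset B_{s_0}$ be a coordinate neighbourhood of $e$, identified with $\{|x|<4\}\subset\R^d$, on which $m_H$ and the metric are comparable with their Euclidean counterparts. We take $U$ so small that $UU^{-1}$ contains no non-trivial subgroup. Let $w_1\ge0$ be smooth, radially non-increasing and compactly supported in $U$, with $w_1=3-|x|$ on $A=\{\frac12\le|x|\le\frac52\}$. Let $\chi:U\to[0,1]$ be smooth, supported in $A$, and equal to $1$ for $1\le|x|\le\frac94$.

For a small constant $c>0$ and $k\ge1$ put
\[
c_k=c\,2^{-k},\qquad r_k=c_kV_{t_k}^{-1/d},\qquad a_k=c_kr_k .
\]
Here $t_k\ge1$ tends to infinity so fast that $a_{k+1}\le2^{-k}a_k$ and $\omega(t_k)\le c_k^2/k$. The set $P_k$ of atoms of $\mu_{t_k}$ in $U$ has $O(V_{t_k})$ elements. Hence its Euclidean $3r_k$-neighbourhood $Z_k$ in $U$ satisfies $m_H(Z_k)\ll c_k^d$. By mollification we find a smooth $\zeta_k:U\to[0,1]$ which vanishes on $P_k$, equals $1$ outside $Z_k$, and has gradient $O(1/r_k)$. The functions $b_k=a_k\chi\zeta_k$ satisfy $\|b_k\|_{C^1}\ll c_k$. We choose $c$ so that $\sum a_k$ and $\sum\|b_k\|_{C^1}$ are at most $\frac1{10}$.

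Given a sequence $(e_k)\in\{0,1\}^{\mathbb N}$, define $w_{k+1}=w_k+e_kb_k$ and $w=\lim w_k$. These functions are $C^1$, with radial derivative between $-\frac{11}{10}$ and $-\frac9{10}$ on $A$. So for $1<u<2$ the window $W_u=\{w\ge u\}$ is a star-shaped domain with $C^1$ boundary $\{w=u\}$. Its stabilizer lies in $UU^{-1}$ and is therefore trivial. Since the boundaries are disjoint, $W_u$ is regular for all but countably many $u$.

Put $\Delta_k(u)=m_H(\{w_k<u\le w_k+b_k\})$. For $1<u<2$ the shell $A_k(u)=\{u-a_k\le w_k<u\}$ has measure $\asymp a_k$, and $\chi=1$ on it. Thus $\Delta_k(u)\ge m_H(A_k(u)\setminus Z_k)$. Moreover
\begin{gather*}
\int_1^2m_H(A_k(u)\cap Z_k)\,du\le a_k\,m_H(Z_k)\ll a_kc_k^d,\\
\int_1^2\big|D_{t_k}(W_u)-D_{t_k}(\{w_{k+1}\ge u\})\big|\,du\le(\mu_{t_k}+m_H)(w-w_{k+1})\ll2^{-k}a_k .
\end{gather*}
After division by $a_k$ both bounds are summable. Therefore, for every sequence $(e_k)$, almost every $u\in(1,2)$ satisfies, as $k\to\infty$,
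\begin{equation}\label{Good}
\Delta_k(u)\gg a_k,\qquad D_{t_k}(W_u)=D_{t_k}(\{w_{k+1}\ge u\})+o(a_k).
\end{equation}

Now choose the $e_k$ by independent fair coin tosses, and fix $u$. Since $b_k$ vanishes on $P_k$, the two choices of $e_k$ give values of $D_{t_k}(\{w_{k+1}\ge u\})$ which differ by exactly $\Delta_k(u)$. Conditionally on $e_1,\dots,e_{k-1}$, the event
\[
|D_{t_k}(\{w_{k+1}\ge u\})|\ge\Delta_k(u)/2
\]
thus has probability at least $\frac12$, and almost surely it occurs for infinitely many $k$. By Fubini's theorem there is one sequence $(e_k)$ for which this holds for almost every $u$. Together with \eqref{Good} we obtain, for almost every $u\in(1,2)$ and infinitely many $k$,
\[
|D_{t_k}(W_u)|\gg a_k\ge k\,\omega(t_k)V_{t_k}^{-1/d}.
\]
The second part of Lemma \ref{LemRed} completes the proof.
\end{proof}

\subsection{The obstruction from the spectrum}
Assume that $H$ is non-compact. Then $\Gamma$ projects densely to $G$, by strong approximation. Let $k=k_1$ be the smooth real kernel from Lemma \ref{LemKernels}.

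\begin{lemma}[Vanishing on a fibre]\label{LemFibre}
Let $\xi\in\Pi_1\cH$, and for $x\in G$ put $\Xi_x(h)=\int_G\xi(\Gamma(xy^{-1},h))k(y)\,dy$. If $\Xi_x=0$ almost everywhere for one $x\in G$, then $\xi=0$.
\end{lemma}
\begin{proof}
By \eqref{Unfold}, the map $x\mapsto\Xi_x$ from $G$ to $L^2_{\rm loc}(H)$ is continuous. Since $\Xi_{\gamma_1x}(\gamma_2h)=\Xi_x(h)$ for $\gamma\in\Gamma$, its zero set is invariant under a dense subgroup, and so it is all of $G$. Thus $R(k)\xi=0$, and $\widehat k\ge\frac12$ on $I_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(iii)]
Choose $\kappa_1$ with $\tau<\kappa_1<\min\{\kappa,\frac12\}$, and put $\theta_1=\frac12-\kappa_1\in(0,\theta_\Gamma)$. The spectral projection $\Pi$ for $\theta>\theta_1$ is non-zero. Suppose that the assertion fails. For each $h$ the balls $B_sh$, $0<s<s_0$, belong to a Lipschitz family. By Lemma \ref{LemRed} and Fubini's theorem, almost every $s\in(0,s_0)$ then has the property that
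\begin{equation}\label{Hyp}
D_t(B_sh)=O_h(V_t^{-\kappa_1})\qquad\text{for almost every }h .
\end{equation}
Fix such an $s$, and let $v=\cP_0(k\otimes\one_{B_s})$. We claim that $\Pi v=0$.

For $t\ge3$, the kernel $\one_{F_t}*k*k$ is constant on $F_{t-2}$, vanishes outside $F_{t+2}$, and has uniformly bounded radial derivative. It thus equals $\int_{t-2}^{t+2}p_t(x)\one_{F_x}\,dx$ with $p_t=O(1)$. By \eqref{Hyp},
\[
\res_k(y_t(\rho)v)(h)=\int_{t-2}^{t+2}p_t(x)V_xD_x(B_sh)\,dx=O_h\big(e^{(1/2+\theta_1)t}\big).
\]
Let $\phi\in L^2(L)$ vanish outside a set on which this implied constant is bounded; such $\phi$ are dense. Let $\nu$ be the finite complex spectral measure of the pair of vectors $v$ and $\res_k^*\phi$. Then $\int y_t\,d\nu=O(e^{(1/2+\theta_1)t})$, and Lemma \ref{LemDisc}(ii) and (iv) give
\[
\int_{\theta>\theta_1}c(\theta)e^{\theta t}\,d\nu=O\big((1+t)e^{\theta_1t}\big)\qquad(t\ge0).
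\]
Taking Laplace transforms, we see that $z\mapsto\int_{\theta>\theta_1}c(\theta)(z-\theta)^{-1}\,d\nu$ extends holomorphically to $\mathrm{Re}\,z>\theta_1$. By Stieltjes inversion $\nu$ vanishes on $\{\theta>\theta_1\}$, and so $\langle\res_k\Pi v,\phi\rangle=0$. As $\phi$ and $L$ vary, Lemma \ref{LemFibre} with $x=g^{-1}$ proves the claim.

Since $\Pi$ commutes with $H$, every $\xi\in\Pi\cH$ now satisfies
\[
0=\langle\xi,\cP(k\otimes\one_{B_sh})\rangle=\int_{B_sh}\Xi_e\,dm_H
\]
for all $h$ and for arbitrarily small $s$. Hence $\Xi_e=0$ almost everywhere, and $\xi=0$ by Lemma \ref{LemFibre}. This contradicts $\Pi\ne0$.
\end{proof}

\appendix
\section{Spherical transforms on the hyperbolic plane}

The spherical transform of a kernel is the Fourier transform of its Harish transform. The latter is a bijection from smooth kernels supported in $F_1$ onto even smooth functions supported in $[-1,1]$, and $\|k\|_2^2=\frac1{2\pi}\int_0^\infty|\widehat k(\rho)|^2\rho\tanh(\pi\rho)\,d\rho$; see \cite[Chapter 1]{Iw}. For discs one finds
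\begin{equation}\label{Abel}
y_t(\rho)=4\sqrt2\int_0^t(\cosh t-\cosh v)^{1/2}\cos(\rho v)\,dv .
\end{equation}
Primes denote derivatives with respect to the radius.

\begin{lemma}[Transforms of discs]\label{LemDisc}
\leavevmode
\begin{enumerate}[(i)]
\item $y_t''=\coth(t)\,y_t'-(\frac14+\rho^2)y_t$.
\item $|y_t|+|y_t'|\ll te^{(1/2+\theta)t}$ for $t\ge1$ and $\rho\in\Sigma$.
\item $|y_t|+\rho^{-1}|y_t'|\ll(\sinh t)^{1/2}\rho^{-3/2}$ for $t>0$ and real $\rho\ge\max\{1,1/t\}$.
\item $y_t(i\theta)\gg e^{(1/2+\theta)t}$ for $t\ge2$ and $0\le\theta\le\frac12$. If $0<\theta_1\le\theta\le\frac12$, then $y_t(i\theta)=c(\theta)e^{(1/2+\theta)t}+O_{\theta_1}(e^{t/2})$, where $c$ is continuous and positive.
\end{enumerate}
\end{lemma}
\begin{proof}
The spherical function $P$ of parameter $\rho$ satisfies $(P'\sinh)'=-(\frac14+\rho^2)P\sinh$. Hence $y_t'=2\pi P(t)\sinh t$ and $2\pi P'(t)\sinh t=-(\frac14+\rho^2)y_t$, which gives (i).

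For the other parts we use
\begin{equation}\label{Cosh}
\cosh t-\cosh(t-x)=\tfrac12e^t(1-e^{-x})(1-e^{x-2t}),
\end{equation}
which is $\gg\min\{x,1\}\sinh t$ for $0\le x\le t$. Differentiating \eqref{Abel}, respectively integrating by parts, we get
\[
y_t'=2\sqrt2\int_0^t\frac{\sinh t\,\cos(\rho v)\,dv}{(\cosh t-\cosh v)^{1/2}},\qquad
\rho\,y_t=2\sqrt2\int_0^t\frac{\sinh v\,\sin(\rho v)\,dv}{(\cosh t-\cosh v)^{1/2}} .
\]
Part (ii) follows from \eqref{Abel}, the first of these formulas and $|\cos\rho v|\le e^{\theta t}$. In both formulas the weight in front of the trigonometric factor increases with $v$. By the second mean value theorem, applied on $[0,t-1/\rho]$, each integral is bounded by a constant times the integral of its weight over $[t-1/\rho,t]$. That integral is $\ll(\sinh t/\rho)^{1/2}$, which proves (iii).

The first claim of (iv) follows by restricting \eqref{Abel} to $[t-2,t-1]$. For the second, \eqref{Abel} and \eqref{Cosh} give
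\[
y_t(i\theta)=2e^{(1/2+\theta)t}\int_0^{2t}e^{-\theta x}(1-e^{-x})^{1/2}(1-e^{x-2t})^{1/2}\,dx .
\]
Dropping the last factor and extending the integral to infinity changes it by $O_{\theta_1}(e^{-2\theta t})$.
\end{proof}

\begin{lemma}[Localizing kernels]\label{LemKernels}
For every $j\ge1$ there is a smooth real kernel $k_j$ supported in $F_1$ with $\|k_j\|_2^2\ll j$ and $\widehat k_j\ge\frac12$ on $I_j$.
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(-1,1)$ be even and non-negative, with integral one and with Fourier transform $\widehat\chi\ge0$ on $\R$. Then $\widehat\chi\ge\cos1>\frac12$ on $[-1,1]\cup i[0,\frac12]$. Let $k_1$ have Harish transform $\chi(v)$. For $j\ge2$ let $k_j$ have Harish transform $2\cos(jv)\chi(v)$, so that $\widehat k_j(\rho)=\widehat\chi(\rho-j)+\widehat\chi(\rho+j)$. The norm bound follows from the Plancherel formula and the rapid decay of $\widehat\chi$.
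\end{proof}

\end{document}
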